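# The exact lifespan at the Fujita exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the Fujita exponent $p=1+2/n$, the lifespan $T_\varepsilon$ of the solution of $u_t=\Delta u+u^p$ with datum $\varepsilon u_0$ has been known only through the bounds $\log T_\varepsilon\asymp\varepsilon^{-2/n}$. We determine $T_\varepsilon$ itself up to a factor $1+o(1)$ and prove an asymptotic expansion to all orders. For example, for $u_t=\Delta u+u^2$ in the plane and data of mass $\mu=\varepsilon\int u_0$,
$$T_\varepsilon\sim C(u_0)\,\mu^{2\log(4/3)}\,e^{8\pi/\mu}.$$
We also prove that all small solutions that blow up converge, after rescaling and up to sign, to one universal solution. These results hold for homogeneous Hörmander operators, the Kolmogorov operator and fractional Laplacians. For $u_t=\mathcal Lu+h(t)f(u)$ we prove a two-sided lifespan law for general $f$ and $h$, which Ruzhansky and Torebek left open.

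## 1. Introduction

Let $T_\varepsilon$ be the lifespan of the mild solution of
$$u_t=\mathcal Lu+h(t)f(u)\quad\text{on }\mathbb R^n,\qquad u(0)=\varepsilon u_0. \tag{1}$$

### 1.1. Previous results

Take first $\mathcal L=\Delta$, $h=1$ and $f(u)=u^p$. All positive solutions blow up exactly when $p\le1+2/n$ [F, H, KST]. Below this exponent, a rescaling argument gives the exact asymptotics of $T_\varepsilon$ [D]. At the exponent, scaling preserves mass and that argument fails. There Lee and Ni [LN] proved in 1992, for localized nonnegative data, that
$$c\,\varepsilon^{-2/n}\le\log T_\varepsilon\le C\varepsilon^{-2/n}.$$
This determines $T_\varepsilon$ only up to an unknown power. Later critical estimates, such as [IS, GP, MT, FM], have the same precision.

Ruzhansky and Torebek [RT] treated homogeneous Hörmander operators of homogeneous dimension $q$ and arbitrary $0\le h\in L^1_{\rm loc}$. They proved
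$$\int_0^{T_\varepsilon}h(t)(1+t)^{-q(p-1)/2}\,dt\asymp\varepsilon^{-(p-1)}$$
whenever the integral over $(0,\infty)$ diverges. They left open the sharp constant, the upper bound for general $f$, and the upper bound for Kolmogorov operators.

Two further results are relevant. For the Laplacian at $p=1+2/n$, Torebek [T] constructed a positive solution with zero initial trace in $L^1$ and found the leading asymptotics of its mass. For $h=1$, fractional Laplacians and a class of convex $f$, Laister and Sierżęga [LS] showed that blow-up of all positive solutions is equivalent to the same property for an ODE.

### 1.2. Setting

For positive numbers $\alpha_1,\dots,\alpha_n,\gamma$, put
$$D_tx=(t^{\alpha_i}x_i)_i,\qquad d=\sum_i\alpha_i,\qquad \rho(x)=\max_i|x_i|^{\gamma/\alpha_i},\qquad w=1+\rho .$$
Then $\rho(D_tx)=t^\gamma\rho(x)$ and $|\{\rho\le R\}|=2^nR^{d/\gamma}$. We assume that the semigroup $P_t\phi(x)=\int\Gamma_t(x,y)\phi(y)\,dy$ of $\mathcal L$ has the following properties.

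- **(A1)** $\Gamma$ is positive and continuous, and $\int\Gamma_t(x,y)\,dx=\int\Gamma_t(x,y)\,dy=1$.
- **(A2)** $\Gamma_{rt}(D_rx,D_ry)=r^{-d}\Gamma_t(x,y)$.
- **(A3)** $\Gamma_1\le C$, $\;|\Gamma_1(x,y)-\Gamma_1(x,0)|\le C\rho(y)$, and $\int\Gamma_1(x,y)\rho(x)^2dx\le Cw(y)^2$.

Let $B$ be the space of Borel functions with finite norm
$$\|\phi\|=\sup|\phi|+\int|\phi|\,w .$$
Condition (A3) persists when $\gamma$ is decreased. So every bounded $u_0$ with $\int|x|^\eta|u_0|<\infty$ for some $\eta>0$ lies in $B$ for a suitable $\gamma$.

The assumptions hold in the following cases.

1. *The Laplacian and the homogeneous Hörmander sums of squares of* [RT], with weights $\sigma_i$. These include the sub-Laplacians of all Carnot groups. Here $\alpha_i=\sigma_i/2$ and $d=q/2$. For (A1), (A2) and $\Gamma_1\le C$, see [BB, BBr]. Take $\gamma=1/4$, so that $\rho^2\asymp d_X(0,\cdot)$ for the Carnot–Carathéodory distance $d_X$. By [RT, Lemma 2.5], $\int\Gamma_1(x,y)d_X(x,y)\,dy\le C$, and $P_{1/2}$ maps bounded functions boundedly to $d_X$-Lipschitz functions. These facts and the symmetry of $\Gamma$ give (A3).
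2. *The Kolmogorov operator* $\Delta_{x'}+x'\cdot\nabla_{x''}$ on $\mathbb R^N\times\mathbb R^N$. The exponents are $1/2$ and $3/2$, so $d=2N$. The kernel $\Gamma_t(x,y)$ is a nondegenerate Gaussian in $y-(x',x''+tx')$, and $\gamma=1/2$ works.
3. *Fractional Laplacians* $-(-\Delta)^{\sigma/2}$, $0<\sigma<2$, with $\alpha_i=1/\sigma$ and $\gamma<1/2$. The stable density is bounded and Lipschitz, and has all moments of order less than $\sigma$.

For $p>1$ we write $\nu=p-1$, $G=\Gamma_1(\cdot,0)$, and
$$R_s\phi(x)=e^{ds}(P_{e^s-1}\phi)(D_{e^s}x).$$
We define
$$b_1=\int G^p,\qquad A=\frac1{\nu b_1},\qquad b=\frac p{b_1^2}\int_0^\infty\Big(\int G^\nu R_s(G^p)\,dx-b_1^2\Big)ds. \tag{2}$$

### 1.3. Results

By the *critical equation* we mean (1) with
$$f(u)=|u|^{p-1}u,\qquad h(t)=(1+t)^{d\nu-1}.$$
At the Fujita exponent $p=1+1/d$ this is the autonomous equation, $h=1$.

**Theorem 1 (exact lifespan).** *There is a constant $\mathsf C>0$, depending only on $\mathcal L$ and $p$, with the following property. Let $u_0\in B$ have mass $M=\int u_0>0$, and put $\mu=\varepsilon M$. For the critical equation, the limit*
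$$J(u_0)=\lim_{T\to\infty}\Big(\frac1{b_1M^p}\int_0^Th(t)\int f(P_tu_0)\,dx\,dt-\log T\Big)$$
*exists, and the following hold as $\varepsilon\to0$.*

*(a) With no sign condition on $u_0$,*
$$T_\varepsilon=\mathsf C\,e^{-J(u_0)}\,\mu^{b}\exp(A\mu^{-\nu})\,\big(1+O(\mu^\nu\log^2\mu)\big).$$

*(b) If $u_0\ge0$, there are numbers $c_k=c_k(u_0)$ such that, for every $N$,*
$$\log T_\varepsilon=A\mu^{-\nu}+b\log\mu+\sum_{k=0}^Nc_k\mu^{k\nu}+O(\mu^{(N+1)\nu}).$$

For $\mathcal L=\Delta$ and $p=1+2/n$, the constants are
$$A=2\pi n\Big(1+\frac2n\Big)^{n/2},\qquad b=\Big(1+\frac2n\Big)\int_0^{4/(n+2)^2}\frac{(1-r)^{-n/2}-1}{r}\,dr. \tag{3}$$
For $n=2$ and $u_0\ge0$, the theorem reads, with an absolute constant $\mathsf C'$,
$$T_\varepsilon\sim\mathsf C'\exp\Big(\frac2{M^2}\iint\log|x-y|\,u_0(x)u_0(y)\,dx\,dy\Big)\,\mu^{2\log(4/3)}e^{8\pi/\mu}. \tag{4}$$
To my knowledge, even the existence of $\lim\varepsilon^{2/n}\log T_\varepsilon$ for the Laplacian is new. The constant $\mathsf C$ depends on the fully nonlinear final stage of the evolution, and we do not obtain a closed formula for it. That stage is universal, in the following sense.

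**Theorem 2 (universality).** *There is a positive solution $U$ of $U_t=\mathcal LU+t^{d\nu-1}U^p$ on $0<t<1$, which blows up at $t=1$ and satisfies $\|U(t)\|_1\sim(A/\log(1/t))^{1/\nu}$ as $t\to0$, with the following property.*

*Let $u_j$ be any solutions of the critical equation with $\|u_j(0)\|\to0$ and finite lifespans $T_j$. Put $\tau_j=1+T_j$. Then there are signs $\iota_j=\pm1$ such that*
$$\iota_j\,\tau_j^{\,d}\,u_j(\tau_jt-1,D_{\tau_j}\,\cdot)\longrightarrow U(t)\quad\text{in }B,$$
*locally uniformly for $t\in(0,1)$. For the data of Theorem 1 one can take $\iota_j=1$.*

For the Laplacian at $p=1+2/n$, the solution $U$ is a rescaling of the zero-trace solution of [T].

We next allow general $f$ and $h$. Let $\tau(y_0,\kappa)\in(0,\infty]$ be the lifespan of the solution of
$$y'=-\frac d{1+t}\,y+\kappa\,h(t)f(y),\qquad y(0)=y_0>0. \tag{5}$$
Put
$$\mathcal I_T(\xi)=\xi^{-1}\int_0^Th(t)(1+t)^df\big(\xi(1+t)^{-d}\big)\,dt .$$

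**Theorem 3 (general reactions).** *Let $f\ge0$ be locally Lipschitz on $[0,\infty)$, with $f(0)=0$ and $f(\xi)/\xi$ nondecreasing. Let $0\le h\in L^1_{\rm loc}[0,\infty)$, and let $0\le u_0\in L^1\cap L^\infty$ have positive mass. There are $c,C>0$, depending only on $\mathcal L$ and $u_0$, such that for all $\varepsilon>0$,*
$$\tau(C\varepsilon,1)\le T_\varepsilon\le\tau(c\varepsilon,c).$$
*If $f(\xi)/\xi^{1+\eta}$ is nondecreasing for some $\eta>0$, then*
$$\mathcal I_{T_\varepsilon}(c\varepsilon)\le\frac1{c\eta},\qquad\text{and}\qquad \mathcal I_{T_\varepsilon}(2C\varepsilon)\ge\frac12\ \text{ if }T_\varepsilon<\infty .$$
*In that case small data are global if and only if $\mathcal I_\infty(\xi)<\infty$ for some $\xi>0$.*

This covers every $f$ satisfying hypothesis (F) of [RT, §5] and supplies the upper bound left open there. The lower bound is essentially known [M, RT].

**Theorem 4 (sharp constant for rough $h$).** *Let $f(u)=u^p$, $0\le h\in L^1_{\rm loc}[0,\infty)$ and $H(T)=\int_0^Th(t)(1+t)^{-d\nu}dt$. Suppose that $H(T)\to\infty$ and $H(2T)/H(T)\to1$. Then, for $0\le u_0\in B$ of mass $M>0$,*
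$$\lim_{\varepsilon\to0}\,(\varepsilon M)^\nu H(T_\varepsilon)=A .$$

### 1.4. Method

In similarity variables, small solutions approach a curve of approximate solutions parametrized by mass. Expansions of this kind are familiar from renormalization group and invariant manifold methods [BKL, Wa], and the leading order for the present equation appears in [T]. They break down before blow-up, so by themselves they do not give the lifespan.

The main step is Section 5. Convexity shows that the *exact* lifespan is monotone along a thin tube around the curve. This gives an approximate functional equation for the lifespan, with summable errors. No information about the blow-up rate, the blow-up profile, or continuity of the blow-up time is needed.

## 2. Preliminaries

We extend $f$ as an odd function, so it is always nondecreasing and locally Lipschitz. A solution with datum $\phi$ is a Borel function, bounded on compact time intervals, such that
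$$u(t)=P_t\phi+\int_0^th(r)P_{t-r}f(u(r))\,dr .$$
Sub- and supersolutions satisfy the corresponding inequalities.

Picard iteration and Gronwall's lemma give the following standard facts. The maximal solution is unique, can be restarted at any time, and is unbounded if its lifespan is finite. The comparison principle holds. On compact subintervals of the lifespan, solutions with data in $B$ are bounded in $B$ and depend continuously on the data. All continuity arguments below are applied to the right sides of integral inequalities, which are continuous in time.

By (A2),
$$R_s\phi(x)=\int\Gamma_{1-e^{-s}}(x,D_{e^{-s}}y)\phi(y)\,dy .$$
The operators $R_s$ form a positive, mass-preserving semigroup, with $R_sG=G$ and $R_s1=e^{ds}$. By (A2) and (A3),
$$\int\Gamma_t(x,y)w(x)^k\,dx\le Cw(y)^k\qquad(0<t\le1,\ k=1,2). \tag{6}$$

**Lemma 5.** *There is $\lambda>0$ such that, for all $s\ge0$,*
$$\|R_s\phi\|\le C\|\phi\|,\qquad \Big\|R_s\phi-G\int\phi\Big\|\le Ce^{-\lambda s}\|\phi\| .$$
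*Moreover $G^\theta\in B$ for all $\theta\le1$ close to $1$.*

*Proof.* We have $\|R_s\phi\|_\infty\le e^d\|\phi\|_\infty$ for $s\le1$, and $\|R_s\phi\|_\infty\le C\|\phi\|_1$ for $s\ge1$. With (6), this gives the first bound. Also $G\in B$ by (6).

For the second bound we may assume $\int\phi=0$ and $s\ge1$. Put $t=1-e^{-s}\in[\frac12,1]$ and $k_z=\Gamma_t(\cdot,z)-\Gamma_t(\cdot,0)$. Then $\|k_z\|_\infty\le C\rho(z)$. If $\rho(z)\ge1$, (6) gives $\|k_z\|\le C\rho(z)$. If $\rho(z)\le1$, split the integral at $\rho(x)=R\ge1$ and use (6) with $k=2$:
$$\|k_z\|\le C\rho(z)R^{1+d/\gamma}+C/R .$$
Choosing $R=\rho(z)^{-\kappa}$ with $\kappa=(2+d/\gamma)^{-1}$ gives $\|k_z\|\le C\rho(z)^\kappa$. Hence $\|k_z\|\le Ce^{-\kappa\gamma s}w(y)$ for $z=D_{e^{-s}}y$. Integrate this against $|\phi(y)|$.

Finally, Hölder's inequality gives
$$\int G^\theta w\le\Big(\int Gw^2\Big)^\theta\Big(\int w^{-(2\theta-1)/(1-\theta)}\Big)^{1-\theta},$$
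which is finite for $\theta$ close to $1$. ∎

In particular, the integral defining $b$ converges.

For $f(u)=|u|^\nu u$, the function $v(s,x)=e^{ds}u(e^s-1,D_{e^s}x)$ solves
$$v(s)=R_s\phi+\int_0^sa(r)R_{s-r}f(v(r))\,dr,\qquad a(r)=h(e^r-1)e^{(1-d\nu)r}. \tag{7}$$
We write $S(\phi)=\log(1+T)$ for its lifespan, where $T$ is the lifespan of $u$. The critical equation is the case $a\equiv1$.

We will often use
$$\|f(\phi)-f(\chi)\|\le p\max(\|\phi\|_\infty,\|\chi\|_\infty)^\nu\|\phi-\chi\| .$$
For $a\equiv1$ we get $\|v(s)\|\le C\|\phi\|+C\int_0^s\|v\|^p$. Therefore, for some $c_0>0$,
$$S(\phi)>c_0\|\phi\|^{-\nu},\qquad \|v(s)\|\le C\|\phi\|\quad\text{for }s\le c_0\|\phi\|^{-\nu}. \tag{8}$$

## 3. Proof of Theorem 3

Let $\phi=\varepsilon u_0$. With $k=(1+t)^dy$, equation (5) becomes
$$k(t)=y_0+\kappa\int_0^th(r)(1+r)^df\big(k(r)(1+r)^{-d}\big)\,dr. \tag{9}$$

*Lower bound.* We use the supersolution of Weissler [We] and Meier [M]. Take $\kappa=1$ and $y_0=C(\|\phi\|_1+\|\phi\|_\infty)$, with $C$ so large that $P_t\phi\le y_0(1+t)^{-d}$. Then $\bar u=k(t)P_t\phi/y_0$ satisfies $\bar u\le y$, and so
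$$hf(\bar u)\le h\,\bar u\,f(y)/y=(k'/k)\,\bar u .$$
Thus $\bar u$ is a supersolution, and $T_\varepsilon\ge\tau(y_0,1)$.

*Upper bound.* Fix $N>d/\gamma$ and let $\omega$ be the probability density proportional to $w^{-N}$. Jensen's inequality and (6) give $\kappa_0>0$ such that
$$\int\Gamma_t(x,y)\omega(x)\,dx\ge2\kappa_0\,\omega(y)\qquad(0<t\le1).$$
Put $\omega_t=\omega\circ D_{1/(1+t)}$. This function is nondecreasing in $t$ and has integral $(1+t)^d$. By scaling,
$$\int\Gamma_{t-r}(x,y)\omega_t(x)\,dx\ge2\kappa_0\,\omega_t(y)\ge2\kappa_0\,\omega_r(y)\qquad(0\le r<t).$$

Let $2Y(t)=(1+t)^{-d}\int u(t)\omega_t>0$. Since $f\ge0$ and $f(\xi)/\xi$ is nondecreasing, we have $f(\xi)\ge(\xi-Y)f(Y)/Y$ for all $\xi\ge0$. Averaging gives
$$\int f(u(r))\omega_r\ge(1+r)^df(Y(r)).$$
Now integrate Duhamel's formula against $\omega_t$:
$$(1+t)^dY(t)\ge\kappa_0\int\phi\,\omega+\kappa_0\int_0^th(r)(1+r)^df(Y(r))\,dr .$$
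By comparison with (9), $Y$ dominates the solution of (5) with $y_0=\kappa_0\int\phi\omega$ and $\kappa=\kappa_0$. Since $Y$ is locally bounded on $[0,T_\varepsilon)$,
$$T_\varepsilon\le\tau\Big(\kappa_0\int\phi\,\omega,\ \kappa_0\Big). \tag{10}$$
As $\tau$ is nonincreasing in both arguments, this proves the first assertion.

*The integral bounds.* If $f(\xi)/\xi^{1+\eta}$ is nondecreasing, (9) gives
$$(k/y_0)'\ge\kappa\,(k/y_0)^{1+\eta}\,\partial_t\mathcal I_t(y_0).$$
Hence $\mathcal I_{\tau(y_0,\kappa)}(y_0)\le1/(\kappa\eta)$, which gives the first bound.

If $T_\varepsilon<\infty$, the solution of (9) with $y_0=C\varepsilon$ and $\kappa=1$ reaches $2y_0$ before time $T_\varepsilon$. Hence $y_0\le2y_0\,\mathcal I_{T_\varepsilon}(2y_0)$, which is the second bound. The criterion for global existence follows from these two bounds and from $\mathcal I_\infty(\theta\xi)\le\theta^\eta\mathcal I_\infty(\xi)$ for $\theta\le1$. ∎

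For a power nonlinearity, solving (9) turns (10) into
$$\int_0^{S(\phi)}a(s)\,ds\le C\Big(\int\phi\,\omega\Big)^{-\nu}\qquad(\phi\ge0), \tag{11}$$
with $C$ independent of $a$ and $\phi$.

## 4. A curve of approximate solutions

In Sections 4–7 we take $a\equiv1$ and $f(v)=|v|^\nu v$.

Let $\mathcal F$ be the space of Borel functions $\psi$ such that $|\psi|\le C_\theta G^\theta$ for every $\theta\in(0,1)$. By Lemma 5, $\mathcal F\subset B$.

**Lemma 6.** *If $\xi\in\mathcal F$ and $\int\xi=0$, then $\psi=\int_0^\infty R_s\xi\,ds$ lies in $\mathcal F$ and has mass zero. For every absolutely continuous scalar function $c$,*
$$c(s)\psi=c(0)R_s\psi+\int_0^sR_{s-r}\big(c'(r)\psi+c(r)\xi\big)\,dr. \tag{12}$$

*Proof.* By Lemma 5, $\|R_s\xi\|\le Ce^{-\lambda s}$, so $\psi$ is well defined and has mass zero. Hölder's inequality gives
$$R_s(G^\theta)\le(R_sG)^\theta(R_s1)^{1-\theta}=G^\theta e^{(1-\theta)ds}.$$
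Combining the two bounds, for $\theta,\vartheta\in(0,1)$,
$$|R_s\xi|\le C\big(G^\theta e^{(1-\theta)ds}\big)^\vartheta e^{-(1-\vartheta)\lambda s}.$$
Given $\vartheta$, choose $\theta\in(\vartheta,1)$ with $(1-\theta)d<(1-\vartheta)\lambda$. Integration in $s$ gives $|\psi|\le CG^{\vartheta^2}$, so $\psi\in\mathcal F$.

For (12), differentiate $r\mapsto c(r)R_{s-r}\psi(x)=c(r)\int_{s-r}^\infty R_\sigma\xi(x)\,d\sigma$. ∎

Identity (12) also holds for the pair $\psi_0=G$, $\xi_0=0$. Define $F_k$ by the formal power series
$$G^p\Big(1+\sum_{j\ge1}g^j\psi_j/G\Big)^p=\sum_{k\ge1}g^{k-1}F_k ,$$
and define recursively
$$b_k=\int F_k,\qquad \xi_k=F_k-\sum_{i=1}^k\big(1+(k-i)\nu\big)b_i\psi_{k-i},\qquad \psi_k=\int_0^\infty R_s\xi_k\,ds. \tag{13}$$
The function $F_k$ is $G^p$ times a polynomial in the $\psi_j/G$ with $j<k$. By induction and Lemma 6, all these functions lie in $\mathcal F$, and $\int\xi_k=\int\psi_k=0$ for $k\ge1$. We have $F_1=G^p$ and $F_2=pG^\nu\psi_1$. So $b_1$ agrees with (2), and $b=b_2/b_1^2$.

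Fix an integer $K\ge4$. From now on constants may depend on $K$. For small $m>0$, put $g=m^\nu$ and
$$\Psi_m=m\sum_{k=0}^Kg^k\psi_k,\qquad \beta(m)=m\sum_{k=1}^Kb_kg^k,$$
$$E_m=f(\Psi_m)-\beta(m)\,\partial_m\Psi_m-m\sum_{k=1}^Kg^k\xi_k .$$
Then $\int\Psi_m=m$, $\int\partial_m\Psi_m=1$ and $\int(f(\Psi_m)-E_m)=\beta(m)$. By (12), for every small, positive, absolutely continuous function $m=m(s)$,
$$\Psi_{m(s)}=R_s\Psi_{m(0)}+\int_0^sR_{s-r}\big[f(\Psi_m)-E_m+(m'-\beta(m))\,\partial_m\Psi_m\big](r)\,dr. \tag{14}$$

We write $\phi_-=\max(-\phi,0)$.

**Lemma 7.** $\|E_m\|+\|(\Psi_m)_-\|\le Cmg^{K+1}$.

*Proof.* Write $\Psi_m=mG(1+X)$. Then $|X|\le C_\eta\,gG^{-\eta}$ for every $\eta>0$. For all real $X$,
$$\Big|f(1+X)-\sum_{j<K}\binom pjX^j\Big|\le C\big(|X|^K+|X|^{K+p}\big).$$
This is Taylor's theorem for $|X|\le\frac12$, and it is clear otherwise. Taking $\eta$ small, we obtain pointwise
$$f(\Psi_m)=m\sum_{k=1}^Kg^kF_k+O(mg^{K+1}G).$$
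By (13), the terms of $E_m$ of order $mg^k$ with $k\le K$ cancel. This bounds $E_m$.

Finally, $(1+X)_-\le|X|^{K+1}$. So $(\Psi_m)_-\le C_\theta\,mg^{K+1}G^\theta$ for every $\theta<1$. ∎

Since $\beta(m)=b_1mg\,(1+(b_2/b_1)g+\cdots)$, the function $-1/\beta$ has an antiderivative
$$Z(m)=Am^{-\nu}+b\log m+\Theta(m^\nu), \tag{15}$$
where $\Theta$ is holomorphic near $0$ and $\Theta(0)=0$. For large $z$, define $m_z$ by $Z(m_z)=z$. Then $s\mapsto m_{z-s}$ solves $m'=\beta(m)$, and
$$m_z^\nu\sim A/z,\qquad -\partial_z\log m_z\asymp1/z. \tag{16}$$

Define the tube
$$\mathcal N_m=\{\phi\in B:\ \|\phi-\Psi_m\|\le mg^K\},$$
and write $\Psi^z=\Psi_{m_z}$ and $\mathcal N^z=\mathcal N_{m_z}$.

For $0\le s\le3$, the solution $v$ with datum $\Psi^z$ differs from $\Psi^{z-s}$ by $O(mg^{K+1})$ in $B$, where $m=m_z$. This follows from (8), (14), Lemma 7 and Gronwall's lemma. Hence, for large $z$,
$$v(0)=\Psi^z\quad\Longrightarrow\quad v(s)\in\mathcal N^{z-s}\quad(0\le s\le3). \tag{17}$$

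The next lemma shows that general small data enter the tube quickly.

**Lemma 8.** *Let $L\ge1$ and $\Lambda=2(K+1)\nu/\lambda$. There are $c,\mu_0>0$ with the following property. Let $0<\mu=\int\phi\le\mu_0$ and $\|\phi\|\le L\mu$. Let $v$ be the solution with datum $\phi$, and put $m(s)=\int v(s)$. Then*
$$\mu/2\le m(s)\le2\mu\quad\text{and}\quad v(s)\in\mathcal N_{m(s)}\qquad\text{for }\ \Lambda\log(1/\mu)\le s\le c\mu^{-\nu}.$$

*Proof.* By (8), for $s\le c\mu^{-\nu}$ we have $\|v\|\le C\mu$ and $|m'|=|\int f(v)|\le C\mu^p$. So $m\in[\mu/2,2\mu]$ if $c$ is small.

Put $W=v-\Psi_m$ and $Q=f(v)-f(\Psi_m)+E_m$. Then $\int Q=m'-\beta(m)$. Subtracting (14) from (7) gives
$$W(s)=R_sW(0)+\int_0^sR_{s-r}\Big[Q-\Big(\int Q\Big)\partial_m\Psi_m\Big](r)\,dr .$$
Both $W(0)$ and the bracket have mass zero. By Lemmas 5 and 7,
$$\|W(s)\|\le C\mu e^{-\lambda s}+C\int_0^se^{-\lambda(s-r)}\big(\mu^\nu\|W(r)\|+\mu^{1+(K+1)\nu}\big)\,dr .$$
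Let $\mathcal W$ be the supremum of $\|W(s)\|/(e^{-\lambda s/2}+\mu^{(K+1)\nu})$ over $s\le c\mu^{-\nu}$. It is finite, and the last inequality gives $\mathcal W\le C\mu+C\mu^\nu\mathcal W$. So $\mathcal W\le C\mu$ for small $\mu$.

For $s\ge\Lambda\log(1/\mu)$ we conclude that $\|W(s)\|\le C\mu^{1+(K+1)\nu}\le m(s)^{1+K\nu}$. ∎

## 5. The exact lifespan in the tube

For convex nonlinearities, convex combinations of solutions are supersolutions. The next lemma adapts this classical observation to sign-changing solutions.

**Lemma 9.** *Let $\phi,\chi\in B$ and $0<\delta\le\delta_0:=2^{-1/\nu}$. Put*
$$\mathsf e=\delta^{-1}\big(|\chi-(1-\delta)\phi|+2\phi_-\big).$$
*Then $S(\chi)\ge\min\{S(\phi),S(\mathsf e)\}$. In particular, $S(\mathsf e)>S(\chi)$ implies $S(\phi)\le S(\chi)$.*

*Proof.* Let $v$ and $y\ge0$ be the solutions with data $\phi$ and $\mathsf e$, on their common interval of existence. The function $-\delta y$ is a subsolution and $-\delta\mathsf e\le\phi$. Hence $v\ge-\delta y$, and $W=(1-\delta)v+\delta y$ is nonnegative.

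We claim that
$$f(W)\le(1-\delta)f(v)+\delta f(y).$$
Where $v\ge0$, this is convexity. Where $v<0$, the left side is at most $\delta^py^p$ and the right side is at least $(\delta-\delta^p)y^p$. The claim follows because $2\delta^p\le\delta$.

Thus $W$ is a supersolution and $-W$ is a subsolution. Also
$$W(0)\ge(1-\delta)|\phi|+|\chi-(1-\delta)\phi|\ge|\chi| .$$
The solution with datum $\chi$ therefore stays between $-W$ and $W$. ∎

A first consequence is that there are $\eta_0,C_0>0$ such that
$$\|\phi-mG\|\le\eta_0m\quad\Longrightarrow\quad S(\phi)\le C_0m^{-\nu}. \tag{18}$$
To see this, take $\delta=\delta_0$ and $\chi=(1-\delta_0)mG$. By (11), $S(\chi)\le C_0m^{-\nu}$. Also $\|\mathsf e\|\le3\eta_0m/\delta_0$, so (8) gives $S(\mathsf e)>C_0m^{-\nu}$ if $\eta_0$ is small. Lemma 9 then gives (18).

**Lemma 10 (monotonicity along the tube).** *Let $z$ be large, $|z_1-z|\le1$ and $z_2=z_1+z^{2-K}$. If $\phi\in\mathcal N^{z_1}$ and $\chi\in\mathcal N^{z_2}$, then $S(\phi)\le S(\chi)<\infty$.*

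*Proof.* Put $m=m_{z_1}$ and $g=m^\nu$, and write $m_{z_2}=(1-\delta)m$. By (16), $\delta\asymp z^{1-K}\asymp g^{K-1}$.

The leading terms cancel in the difference
$$\Psi_{(1-\delta)m}-(1-\delta)\Psi_m=(1-\delta)m\sum_{k=1}^K\big((1-\delta)^{k\nu}-1\big)g^k\psi_k ,$$
so it has norm at most $Cm\delta g$. By Lemma 7 and the definition of the tube,
$$\|\mathsf e\|\le C\delta^{-1}(m\delta g+mg^K)\le Cmg .$$
Hence $S(\mathsf e)\ge c(mg)^{-\nu}$ by (8), while $S(\chi)\le Cm^{-\nu}$ by (18). For small $g$ we have $S(\mathsf e)>S(\chi)$, and Lemma 9 applies. ∎

**Proposition 11.** *There is $c_*\in\mathbb R$ such that, as $m\to0$, uniformly for $\phi\in\mathcal N_m$,*
$$S(\phi)=Z(m)+c_*+O(m^{(K-3)\nu}).$$

*Proof.* Put $\Sigma(z)=S(\Psi^z)$, which is finite by (18). Let $z$ be large, $\eta=z^{2-K}$ and $z'\in[z+1,z+2]$.

By (17), the solution with datum $\Psi^{z'}$ lies in $\mathcal N^{z+\eta}$ at time $z'-z-\eta$, and in $\mathcal N^{z-\eta}$ at time $z'-z+\eta$. Compare its remaining lifespan at these two times with $\Sigma(z)$, using Lemma 10:
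$$\Sigma(z')-(z'-z+\eta)\le\Sigma(z)\le\Sigma(z')-(z'-z-\eta).$$
Thus
$$\big|(\Sigma(z')-z')-(\Sigma(z)-z)\big|\le z^{2-K}.$$

Every $z'\ge z+1$ can be reached from $z$ by steps with lengths in $[1,2]$. Since $K\ge4$, the errors sum to $O(z^{3-K})$. By Cauchy's criterion, there is $c_*$ with
$$\Sigma(z)=z+c_*+O(z^{3-K}).$$
For $\phi\in\mathcal N^z$, Lemma 10 gives $\Sigma(z-\eta)\le S(\phi)\le\Sigma(z+\eta)$. The result follows from (16). ∎

## 6. Proof of Theorem 1

Put $\varphi=u_0/M$, so that the datum is $\mu\varphi$ and $\int\varphi=1$. By Lemma 8 and Proposition 11,
$$S(\mu\varphi)=s+Z(m(s))+c_*+O(\mu^{(K-3)\nu}), \tag{19}$$
uniformly for $\Lambda\log(1/\mu)\le s\le c\mu^{-\nu}$. By (8), $\log T_\varepsilon=S(\mu\varphi)+O(e^{-c\mu^{-\nu}})$. It remains to expand the mass $m(s)$ at a time $s$ of order $\log(1/\mu)$.

**Part (a).** By Lemma 5, $\int f(R_r\varphi)\,dx=b_1+O(e^{-\lambda r})$. A change of variables gives
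$$\int_0^s\!\int f(R_r\varphi)\,dx\,dr=\int_0^{e^s-1}h(t)\int f(P_t\varphi)\,dx\,dt .$$
So $J=J(u_0)$ exists, and both sides equal $b_1(s+J)+O(e^{-\lambda s})$.

By (7) and (8), $\|v(r)-\mu R_r\varphi\|\le C\mu^pr$. Take $s=\Lambda\log(1/\mu)$ and integrate $m'=\int f(v)$:
$$m(s)=\mu\big(1+b_1\mu^\nu(s+J)+O(\mu^{2\nu}s^2)\big).$$
Insert this in (15) and use $A\nu b_1=1$:
$$s+Z(m(s))=A\mu^{-\nu}+b\log\mu-J+O(\mu^\nu s^2).$$
With (19), this proves (a) with $\mathsf C=e^{c_*}$. The case $u_0=G$ shows that $\mathsf C$ does not depend on the choices of $K$ and $\gamma$.

**Part (b).** Fix $N$ and take $K=N+4$. Since $\varphi\ge0$, the function $\ell(r)=R_r\varphi$ is positive for $r>0$. For $s\ge1$, define an operator on bounded complex Borel functions on $(0,s]\times\mathbb R^n$ by
$$\mathcal KF(r)=\ell(r)^{-1}\int_0^rR_{r-\sigma}\big(\ell(\sigma)^pF(\sigma)\big)\,d\sigma .$$
Since $\ell\le C$ and $R_{r-\sigma}\ell(\sigma)=\ell(r)$, its operator norm for the supremum norm is at most $Cs$.

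For complex $\zeta$ with $|\zeta|<c/s$, the map $F\mapsto1+\zeta\mathcal K(F^p)$ is a contraction of $\{\|F-1\|_\infty\le\frac12\}$. Here we use the principal branch of the power. The fixed point $F_\zeta$ is a uniform limit of iterates holomorphic in $\zeta$. So it is holomorphic in $\zeta$, and $|F_\zeta-1|\le Cs|\zeta|$.

For $\zeta=\mu^\nu$, uniqueness gives $v=\mu\ell F_\zeta$. Hence $m(s)=\mu\,\mathfrak m_s(\zeta)$, where $\mathfrak m_s(\zeta)=\int\ell(s)F_\zeta(s)$ is holomorphic and $|\mathfrak m_s-1|\le Cs|\zeta|$. After decreasing $c$, the function
$$\Phi_s(\zeta)=s+A\zeta^{-1}(\mathfrak m_s^{-\nu}-1)+b\log\mathfrak m_s+\Theta(\zeta\,\mathfrak m_s^\nu)+c_*$$
is therefore holomorphic and bounded by $Cs$ on $|\zeta|<c/s$.

Put $\Phi(\zeta)=S(\mu\varphi)-A\mu^{-\nu}-b\log\mu$ for $\zeta=\mu^\nu$. For large $j$, let
$$I_j=[2^{-j-2},2^{-j}],\qquad s_j=\Lambda\nu^{-1}(j+2)\log2 .$$
By (19), $\Phi=\Phi_{s_j}+O(\zeta^{N+1})$ on $I_j$. Let $Q_j=\sum_{k\le N}c_{j,k}\zeta^k$ be the Taylor polynomial of $\Phi_{s_j}$ at $0$. Cauchy's estimates give
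$$|\Phi-Q_j|\le Cs_j^{N+2}2^{-j(N+1)}\le C2^{-j(N+1/2)}\quad\text{on }I_j .$$

We finish with Campanato's polynomial comparison argument. The last bound controls $Q_{j+1}-Q_j$ on $I_j\cap I_{j+1}=2^{-j}[\frac14,\frac12]$. All norms on polynomials of degree at most $N$ are equivalent, so rescaling gives
$$|c_{j+1,k}-c_{j,k}|\le C2^{-j(N+1/2-k)} .$$
Thus $c_{j,k}$ converges to a limit $c_k$ at the same rate, and
$$\Phi(\zeta)=\sum_{k\le N}c_k\zeta^k+O(\zeta^{N+1/2}).$$
Asymptotic coefficients are unique, so the $c_k$ do not depend on $N$. Applying the result with $N+1$ gives the stated remainder. ∎

**Computation of (3) and (4).** Let $\mathcal L=\Delta$, and let $G_t$ be the Gaussian heat kernel at time $t$. Then
$$b_1=(4\pi)^{-n\nu/2}p^{-n/2},\qquad G^p=b_1G_{1/p},\qquad R_sG_{1/p}=G_{1-e^{-s}\nu/p}.$$
Since $\int G^\nu G_t=(4\pi)^{-n\nu/2}(1+\nu t)^{-n/2}$, we get
$$\int G^\nu R_s(G^p)=b_1^2\big(1-(\nu/p)^2e^{-s}\big)^{-n/2}.$$
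The substitution $r=(\nu/p)^2e^{-s}$ in (2) gives (3). For $n=2$ this yields $A=8\pi$ and $b=2\log(4/3)$.

For $n=2$ and $\varphi\ge0$ we also have
$$b_1^{-1}\int(P_t\varphi)^2=\iint t^{-1}e^{-|x-y|^2/8t}\varphi(x)\varphi(y)\,dx\,dy .$$
Moreover $\int_0^Tt^{-1}e^{-r/t}dt=\log(T/r)-\gamma_E+O(\log(1+r/T))$, where $\gamma_E$ is Euler's constant. Dominated convergence gives
$$J=\log8-\gamma_E-2\iint\log|x-y|\,\varphi(x)\varphi(y)\,dx\,dy,$$
which proves (4).

## 7. Proof of Theorem 2

Let $v_j$ be the solutions in similarity variables, with data $\phi_j$. Put $V_j(s)=v_j(S(\phi_j)+s)$ for $-S(\phi_j)\le s<0$. The rescaled function in the theorem is $\iota_jt^{-d}V_j(\log t,D_{1/t}x)$. So we must show that $\iota_jV_j$ converges locally uniformly on $(-\infty,0)$.

*Step 1: reduction to the data of Lemma 8.* Let $v$ have a small datum $\phi$ and finite lifespan. Put $m=\int v$ and $W=v-mG$. By Lemma 5,
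$$\|W(s)\|\le Ce^{-\lambda s}\|\phi\|+C\int_0^se^{-\lambda(s-r)}\|v(r)\|^p\,dr .$$
As long as $|m|\le\|W\|$, we have $\|v\|\le C\|W\|$, and a continuity argument gives $\|v\|\le C\|\phi\|$. By (8), such a bound persists for one further unit of time. Since $v$ blows up, there is a time at which $|m|>\|W\|$ and $\|v\|\le C\|\phi\|$.

We restart at that time and change the sign if necessary. We may thus assume
$$0<\mu_j=\int\phi_j\to0,\qquad\|\phi_j\|\le L\mu_j \tag{20}$$
for some fixed $L$. The data of Theorem 1 already satisfy (20).

*Step 2: comparison with the approximate solution.* For large negative $s$, put $\widetilde\Psi(s)=\Psi^{-s-c_*}$. By (14) and Lemma 7, it solves the equation with an error of norm $O(|s|^{-K-1})$. For every $K$, (16) gives
$$|s|^{1/\nu}\widetilde\Psi(s)\to A^{1/\nu}G\quad\text{in }B\text{ as }s\to-\infty. \tag{21}$$

Let $C_R$ bound the norms of the $R_s$ on $B$, and put $\kappa=pC_R(1+2A^{1/\nu}\|G\|_\infty)^\nu$. This number does not depend on $K$. For large $|s|$, the map $C_Rf$ is $\kappa/|s|$-Lipschitz on the ball of radius $|s|^{-1/\nu}$ around $\widetilde\Psi(s)$. Now fix $K>\kappa+8+1/\nu$.

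By Lemma 8, there are times $s_j$ and numbers $z_j\to\infty$ with $V_j(s_j)\in\mathcal N^{z_j}$. Proposition 11 gives $-s_j=z_j+c_*+O(z_j^{3-K})$. Since $z\mapsto\Psi^z$ is Lipschitz for large $z$,
$$\|V_j(s_j)-\widetilde\Psi(s_j)\|\le C|s_j|^{3-K}.$$
While $V_j$ stays in the ball above, Gronwall's lemma gives
$$\|V_j(s)-\widetilde\Psi(s)\|\le C|s_j|^{3-K}\Big|\frac{s_j}s\Big|^\kappa+C\int_{s_j}^s\Big|\frac rs\Big|^\kappa|r|^{-K-1}dr\le C|s|^{3-K}. \tag{22}$$
The right side is $o(|s|^{-1/\nu})$. So (22) holds on $[s_j,-s_0]$ for some $s_0$ independent of $j$.

*Step 3: convergence.* Apply Gronwall's lemma to $V_j-V_k$, starting at $r=\max(s_j,s_k)$. By (22),
$$\|V_j(s)-V_k(s)\|\le C|r|^{3-K}|r/s|^\kappa\qquad(r\le s\le-s_0).$$
This tends to $0$ as $j,k\to\infty$. Thus $V_j$ converges locally uniformly on $(-\infty,-s_0]$ to a solution $V$, and $\|V(s)-\widetilde\Psi(s)\|\le C|s|^{3-K}$.

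Interlacing two sequences shows that $V$ does not depend on the sequence. Taking $\phi_j=G/j$ shows that $V\ge0$. By (21), $\|V(s)\|_1\sim(A/|s|)^{1/\nu}$, and then $V>0$ by (A1).

*Step 4: the blow-up time of $V$.* Extend $V$ to a maximal solution. Let $s$ be large and negative, and put $m=m_{-s-c_*}$. The approximations $\Psi_m$ of orders $K$ and $4$ differ by $O(mg^5)$, and $|s|^{3-K}=o(mg^4)$. So for large $j$, both $V_j(s)$ and $V(s)$ lie in the tube $\mathcal N_m$ of order $4$. Proposition 11, applied with order $4$, gives
$$S(V(s))=S(V_j(s))+O(1/|s|)=-s+O(1/|s|).$$
The blow-up time $s+S(V(s))$ does not depend on $s$, so it equals $0$.

Continuous dependence now extends the convergence to compact subsets of $(-\infty,0)$. The theorem follows with $U(t,x)=t^{-d}V(\log t,D_{1/t}x)$. ∎

*Remark.* For the Laplacian, the similarity profile $\tilde v$ of the solution constructed in [T] satisfies $|s|^{n/2}\tilde v(s)\to A^{n/2}G$ as $s\to-\infty$, in a Gaussian weighted supremum norm. So the data $\phi_j=\tilde v(-j)$ satisfy (20), and $\tilde v$ is a time translate of $V$.

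## 8. Proof of Theorem 4

We return to (7) with a general coefficient $a$. Put $\mu=\varepsilon M$, $S=S(\varepsilon u_0)$ and
$$\mathsf H(s)=\int_0^sa=H(e^s-1).$$
By (11), $\mu^\nu\mathsf H(S)\le C$. In particular $S<\infty$.

By hypothesis, $\mathsf H(s+l)/\mathsf H(s)\to1$ for every fixed $l$. So $\mathsf H$ grows subexponentially, and $\int_0^\infty e^{-\lambda s}a(s)\,ds<\infty$. Also, for $s\ge l$,
$$\bar a(s):=\int_0^se^{-\lambda(s-r)}a(r)\,dr\le\mathsf H(s)-\mathsf H(s-l)+e^{-\lambda l}\mathsf H(s).$$
Thus $\bar a=o(\mathsf H)$ at infinity. Since $\bar a$ is locally bounded,
$$\theta:=\mu^\nu\sup_{s<S}\bar a(s)\to0\quad\text{as }\mu\to0 .$$

Fix $L>1$. The mass $m(s)=\int v(s)$ is continuous and nondecreasing. Let $s_*=\sup\{s<S:m(s)\le L\mu\}$. Lemma 5 gives
$$\|v(s)-m(s)G\|\le C\mu e^{-\lambda s}+C\int_0^se^{-\lambda(s-r)}a(r)\|v(r)\|^p\,dr .$$
On $[0,s_*)$, as long as the last term is at most $\mu$, we have $\|v\|\le CL\mu$, and that term is then at most $C_L\theta\mu$. For small $\mu$, a continuity argument therefore gives
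$$\|v(s)-m(s)G\|\le C\mu e^{-\lambda s}+C_L\theta\mu\qquad(s<s_*). \tag{23}$$
So $v$ is bounded on $[0,s_*)$. Hence $s_*<S$ and $m(s_*)=L\mu$, and (23) also holds at $s_*$.

By (23), for almost every $s<s_*$,
$$-\frac d{ds}\big(Am^{-\nu}\big)=\frac{a}{b_1}\int\Big(\frac vm\Big)^p=a\,\big(1+O_L(e^{-\lambda s}+\theta)\big).$$
Integrating and multiplying by $\mu^\nu$ gives
$$\mu^\nu\mathsf H(s_*)\to A(1-L^{-\nu}).$$

In particular $s_*\to\infty$, so $v(s_*)/(L\mu)\to G$ in $B$ by (23). Apply (11) to the datum $v(s_*)$ and the coefficient $a(s_*+\cdot)$. For small $\mu$,
$$0\le\mu^\nu\big(\mathsf H(S)-\mathsf H(s_*)\big)\le CL^{-\nu},$$
with $C$ independent of $L$. Since $\mathsf H(S)=H(T_\varepsilon)$, letting $\mu\to0$ and then $L\to\infty$ completes the proof. ∎
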